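\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Regular quantizations and logarithmic terms on toric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad We determine all invariant Hodge metrics on toric manifolds, and more generally on toric bundles over flag manifolds, whose Bergman function expansion has only finitely many terms. First, we show that a terminating expansion, for any invariant real analytic volume form, forces the toric fibre to be a generalized Bott manifold and determines the metric. Second, we solve Ramadanov's problem in this class: the Bergman kernel of the disc bundle has no logarithmic term exactly for these metrics, there is one in every polarization, and the kernel is then rational. Third, we show that the Szeg\H{o} kernel has no logarithmic term if and only if the quantization is regular, if and only if the metric is homogeneous. The proofs rest on a reflection formula, similar to Euler's formula for the Gamma function, for the norms of monomials.

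\section{Introduction and main results}

Let $(L,h)$ be a positive Hermitian line bundle on a compact complex manifold $M$ of dimension $n$, and let $\omega=c_1(L,h)$. Given another Hermitian line bundle $E$, choose a basis $\{\sigma_j\}$ of $H^0(M,L^m\otimes E)$ which is orthonormal for the volume form $\omega^n/n!$. The Bergman function $\epsilon^E_m=\sum_j|\sigma_j|^2$ has an expansion
\begin{equation}\label{exp}
\epsilon^E_m\sim\sum_{j\ge0}a^E_j\,m^{n-j},\qquad a_0^E=1,
\end{equation}
in the $C^\infty$ topology. Its coefficients are universal polynomials in the curvatures of $\omega$ and $E$ and their covariant derivatives; see Catlin \cite{Cat}, Zelditch \cite{Zel}, Lu \cite{Lu} and Ma--Marinescu \cite{MM}. We say that the expansion \emph{terminates} if $a_j^E\equiv0$ for all large $j$. When $E$ is trivial with constant metric we write $\epsilon_m$ and $a_j$. When $E=K_M$ with the metric induced by $\omega$ we write $\beta_m$ and $b_j$.

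The pair $(L,h)$ is a \emph{regular quantization} if $\epsilon_m$ is constant for all large $m$. Under this condition Cahen, Gutt and Rawnsley \cite{CGR} carried out Berezin's quantization on compact manifolds. Flag manifolds with invariant metrics are regular, and it is a long-standing question whether there are other compact examples \cite{AL,ALZ,LMZ2}. Feng \cite{Feng} studied this question for metrics of Calabi type, using the coefficients $a_1$ and $a_2$. He found non-homogeneous examples on non-compact bundles, whereas among his compactifications $\mathbb P(L_0^{\oplus r}\oplus\mathcal O)$ only projective space survives.

The question is closely tied to the boundary behaviour of the kernels of the disc bundle $D=\{v\in L^*:|v|<1\}$. We say that such a kernel has \emph{no logarithmic term} if the coefficient of $\log(1-|v|^2)$ in its boundary expansion vanishes to infinite order. Lu and Tian \cite{LT} proved that this property of the Szeg\H{o} kernel implies $a_j=0$ for $j>n$, and the converse is proved in \cite{EXX2,PS}. For the Bergman kernel of $D$ the corresponding condition is $b_j=0$ for $j>n+1$, by Ebenfelt--Xiao--Xu \cite{EXX1}. Finding the metrics with these properties is the form that Ramadanov's problem \cite{Ram} takes for disc bundles. Engli\v{s} and Zhang \cite{EZ} showed that compact Hermitian symmetric spaces give non-spherical examples, and further homogeneous examples appear in \cite{ALZ,LMZ1,EXX2}. Local rigidity near symmetric metrics is studied in \cite{LT,LPZ,LS}. Lu and Shi \cite[Appendix A]{LS} gave compact examples showing that the two problems differ.

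In this paper we solve both problems for invariant metrics on all toric bundles over flag manifolds. This class contains all projective toric manifolds and all flag manifolds. We use the whole expansion at once, and no formula for any individual coefficient is needed.

Let $Y$ be a flag manifold of a compact simply connected group $U$, possibly a point, and let $L_1,\dots,L_q$ be line bundles on $Y$. Let $M^\circ\to Y$ be the $(\C^*)^q$-bundle of tuples of non-zero vectors $z_j\in L_j^{-1}$. If $X$ is a projective toric manifold of dimension $q$ with compact torus $T$, we call the associated bundle $M\to Y$ with fibre $X$ a \emph{toric bundle} (cf.\ \cite{PoS}). The word \emph{invariant} refers to $U\times T$. An ample line bundle $L$ on $M$ is given by a line bundle $L_0$ on $Y$ and a Delzant lattice polytope
\[
P=\{k\in\R^q:\ \la k,\nu_\alpha\ra+\lambda_\alpha\ge0,\ \alpha=1,\dots,d\},
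\]
where the $\nu_\alpha$ are the primitive normals of the facets. Give every line bundle on $Y$ a $U$-invariant metric, and put $y_j=\log|z_j|^2$. On $M^\circ$ we have $L=L_0$, and an invariant metric $h$ is $e^{-\phi(y)}$ times the metric of $L_0$. For $\xi=(k,m)$ put
\[
\ell_\alpha(\xi)=\la k,\nu_\alpha\ra+\lambda_\alpha m .
\]

The manifold $X$ is a \emph{generalized Bott manifold} if it is obtained from a point by repeatedly projectivizing a direct sum of line bundles. By Batyrev \cite[\S4]{Bat}, this holds if and only if $P$ is combinatorially a product of simplices. The minimal sets of facets with empty intersection then form a partition $S_1,\dots,S_r$ of the facets, with $r=d-q$. We put
\begin{equation}\label{psi}
s_i=\sum_{\alpha\in S_i}\ell_\alpha,\qquad
\psi(y)=\sum_{k\in P\cap\Z^q}\frac{\prod_i s_i(k,1)!}{\prod_\alpha\ell_\alpha(k,1)!}\,e^{\la k,y\ra}.
\end{equation}
We call $h$ a \emph{multinomial metric} if $\phi(y)=\log\psi(y+\theta)+c$ for some $\theta\in\R^q$ and $c\in\R$. Such a metric is smooth and positively curved. It is unique up to a constant factor and the action of $(\C^*)^q$.

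\begin{Theorem}\label{T1}
Let $h$ be an invariant, real analytic, positively curved metric on an ample line bundle over a toric bundle $M$. Let $E$ be $\mathcal O_M$ or $K_M$, with any invariant real analytic Hermitian metric. If the expansion \eqref{exp} terminates, then the fibre $X$ is a generalized Bott manifold and $h$ is a multinomial metric.
\end{Theorem}

Changing the metric of $E$ amounts to changing the volume form, so the theorem covers every invariant analytic volume form. For the two natural choices, analyticity need not be assumed and the answer is complete.

\begin{Theorem}\label{T2}
Let $h$ be an invariant, smooth, positively curved metric on an ample line bundle over a toric bundle $M$. The following are equivalent.

$(\mathrm i)$ The Bergman kernel of $D$ has no logarithmic term.

$(\mathrm{ii})$ $b_j\equiv0$ for all large $j$.

$(\mathrm{iii})$ $X$ is a generalized Bott manifold and $h$ is a multinomial metric.

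$(\mathrm{iv})$ $\beta_m=\sum_{j=0}^nb_jm^{n-j}$ for every $m\ge1$.

\noindent In this case the Bergman kernel of $D$ is rational.
\end{Theorem}

\begin{Theorem}\label{T3}
Under the assumptions of Theorem \ref{T2}, the following are equivalent.

$(\mathrm i)$ The Szeg\H{o} kernel of $D$ has no logarithmic term.

$(\mathrm{ii})$ $a_j$ is constant for all large $j$.

$(\mathrm{iii})$ $(L,h)$ is a regular quantization.

$(\mathrm{iv})$ $(M,\omega)$ is the product of $Y$, with an invariant metric, and of projective spaces with multiples of Fubini--Study metrics.
\end{Theorem}

In the first part of the next statement no symmetry of the metric is assumed.

\begin{Corollary}\label{C}
$(\mathrm I)$ A Hodge metric on a toric bundle for which all the $a_j$ are constant is homogeneous. In particular, a toric bundle admits a regular quantization only if it is a flag manifold.

$(\mathrm{II})$ On toric surfaces, the metrics of Theorem \ref{T2} are the multiples of the Fubini--Study metric on $\mathbb{CP}^2$ and the metrics on the Hirzebruch surfaces $\mathbb F_c$, $c\ge0$, with potential
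\[
\phi=p_1\log\big(1+|z_1|^2(1+|z_2|^2)^c\big)+p_2\log(1+|z_2|^2),\qquad p_1,p_2\in\Z_{>0},
\]
up to automorphisms. For the latter, and every $m\ge1$,
\[
\beta_m=\Big(m-\frac1{p_1}\Big)\Big(m+\frac{c-1-2c\tau}{p_2+cp_1\tau}\Big),\qquad
\tau=\frac{|z_1|^2(1+|z_2|^2)^c}{1+|z_1|^2(1+|z_2|^2)^c}.
\]
\end{Corollary}

\begin{Remark}
We do not settle whether every compact regular manifold is homogeneous, nor the Lu--Tian problem for metrics without symmetry.

Several ingredients are not new. As K\"ahler metrics, the toric multinomial metrics are among the Levi--K\"ahler quotients of products of spheres of Apostolov, Calderbank, Gauduchon and Legendre \cite{ACGL}. The implication $(\mathrm{iii})\Rightarrow(\mathrm i)$ of Theorem \ref{T2} is known for homogeneous metrics, and other instances of it may overlap with the examples of \cite{LS} and the product construction of \cite{EXX2}. The link between toric Bergman kernels and lattice point characters is used by Shiffman, Tate and Zelditch \cite{STZ}. The polynomial $A$ in Lemma \ref{L32} is the adjoint of a polygon, in the sense of Wachspress and Warren \cite{War}.
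\end{Remark}

Section 2 establishes the reflection formula. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, and Corollary \ref{C} in Section 6.

\section{A reflection formula for terminating expansions}

If $q=0$, then $M=Y$ is homogeneous and the theorems are immediate. We assume $q\ge1$ from now on. In this section and the next, the hypotheses of Theorem \ref{T1} are in force.

Write $E=K_M^\delta$ with $\delta\in\{0,1\}$. On $M^\circ$ the relative form $\bigwedge_j dz_j/z_j$ identifies $E$ with $K_Y^\delta$, and the metric of $E$ is $e^{-\chi(y)}$ times that of $K_Y^\delta$. Put
\[
C=\{\xi\in\R^{q+1}:\ell_\alpha(\xi)\ge0\text{ for all }\alpha\},\qquad
L(k,m)=L_0^m\otimes L_1^{k_1}\otimes\dots\otimes L_q^{k_q}.
\]
The map $\nabla\phi$ is a diffeomorphism of $\R^q$ onto the interior of $P$. The form $\omega$ is the sum of its fibre part and the invariant form on $Y$ in the class of $L(\nabla\phi,1)$. Hence $\omega^n/n!$ pushes forward to the measure
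\[
dV=w(\nabla\phi)\det\phi''\,dy
\]
on $\R^q$, where $w(k)$, the volume of $Y$ in the class of $L(k,1)$, is a polynomial which is positive on $P$.

Let $W(\xi)$ be the Euler characteristic of $L(\xi)\otimes K_Y^\delta$. By the Weyl dimension formula,
\begin{equation}\label{weyl}
W=\mathrm{const}\cdot\prod_{j=1}^{n-q}(\kappa_j+\rho_j),\qquad \rho_j\in\Z .
\end{equation}
Here the $\kappa_j$ are the pairings of the weight of $L(\xi)$ with the positive coroots outside the Levi factor. They are integral linear forms, positive on $C\setminus\{0\}$. Those coming from simple roots are the coordinates of $L(\xi)$ in $\mathrm{Pic}(Y)$, and for them $\rho_j=1$ when $\delta=0$. If $Y$ is a point, then $w=W=1$.

The space $H^0(M,L^m\otimes E)$ is the orthogonal sum of the spaces $H^0(Y,L(k,m)\otimes K_Y^\delta)\,z^k$, over the $k\in\Z^q$ with all $\ell_\alpha(k,m)\ge\delta$. By Kodaira vanishing and the homogeneity of $Y$, for $m\ge1$,
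\begin{equation}\label{berg}
\epsilon_m^E=\sum_{\ell_\alpha(k,m)\ge\delta}\frac{W(k,m)}{I(k,m)}\,e^{\la k,y\ra-m\phi-\chi},
\qquad I(k,m)=\int_{\R^q}e^{\la k,y\ra-m\phi-\chi}\,dV .
\end{equation}
Let $a_j^E=0$ for $j>J$. For complex $m\neq0$ define
\[
R_m=\sum_{j\le J}a_j^E\,m^{n-j},\qquad
\widetilde I(k,m)=\int_{\R^q}e^{\la k,y\ra-m\phi+\chi}\,R_{-m}\,dy .
\]

For a vertex $v$ of $P$, let $\Sigma_v$ be the set of facets through $v$, and let $(u_{v\alpha})_{\alpha\in\Sigma_v}$ be the basis of $\Z^q$ dual to $(\nu_\alpha)_{\alpha\in\Sigma_v}$. Then
\begin{equation}\label{vert}
k=mv+\sum_{\alpha\in\Sigma_v}\ell_\alpha(k,m)\,u_{v\alpha}.
\end{equation}
Finally, put $t_\alpha=e^{2\pi\ii\,\ell_\alpha(\xi)}$ and $\Pi=\prod_\alpha(1-t_\alpha)$.

\begin{Lemma}\label{L21}
The integral $I$ converges absolutely if all $\re\ell_\alpha>\delta-1$, and $\widetilde I$ does so if all $\re\ell_\alpha>-\delta$ and $m\ne0$. The functions $\Pi I$ and $m^J\Pi\widetilde I$ extend to entire functions of exponential type on $\C^{q+1}$.
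\end{Lemma}

\begin{proof}
The functions $x_\alpha=e^{\la u_{v\alpha},y\ra}$, $\alpha\in\Sigma_v$, are the squared moduli of the affine coordinates of $X$ at $v$. The functions
\[
\phi_v=\phi-\la v,y\ra,\qquad w(\nabla\phi)\det\phi''\Big/\prod x_\alpha,\qquad e^{\chi}\Big/\prod x_\alpha^\delta,\qquad a_j^E
\]
are invariant and real analytic on this chart, so they are real analytic in $x\in[0,\infty)^q$. The second and third are positive. The cones $\{x_\alpha\le1,\ \alpha\in\Sigma_v\}$ tile $\R^q$, and \eqref{vert} gives
\[
I=\sum_v\int_{[0,1]^q}\prod_{\alpha\in\Sigma_v}x_\alpha^{\ell_\alpha-\delta}\,e^{-m\phi_v}f_v\,dx,\qquad
m^J\widetilde I=\sum_v\int_{[0,1]^q}\prod_{\alpha\in\Sigma_v}x_\alpha^{\ell_\alpha+\delta-1}\,e^{-m\phi_v}\tilde f_v\,dx .
\]
Here $f_v$ and $\tilde f_v$ are analytic in $x$, and $\tilde f_v$ is polynomial in $m$. This proves the convergence.

If $f$ is holomorphic near $[0,1]$ and $\re s>-1$, then $(e^{2\pi\ii s}-1)\int_0^1x^sf\,dx$ is the integral of $x^sf$ along a loop which starts at $1$, stays close to $[0,1]$, and goes once around $0$. Applying this in each variable gives the second assertion.
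\end{proof}

For $\gamma=(k,m)$ in the interior of $C$, put $\phi^*(\gamma)=\max_y(\la k,y\ra-m\phi(y))$.

\begin{Lemma}\label{L22}
Let $\gamma$ be an interior point of $C$ and let $\xi\in\C^{q+1}$. There are non-zero constants $c,\tilde c$ such that, as $\tau\to+\infty$,
\[
I(\xi+\tau\gamma)\sim c\,\tau^{-q/2}e^{\tau\phi^*(\gamma)},\qquad
\widetilde I(\xi+\tau\gamma)\sim \tilde c\,\tau^{n-q/2}e^{\tau\phi^*(\gamma)} .
\]
\end{Lemma}

\begin{proof}
The phase $\la k,y\ra-m\phi(y)$ has a unique maximum, which is non-degenerate, and it decreases at least linearly at infinity. We have $R_z=z^n(1+O(1/z))$ uniformly on $M$. The other factors in the integrands vanish nowhere and grow at most exponentially. Laplace's method applies.
\end{proof}

Define
\[
\Xi(\theta,m)=\sum_ve^{m\la v,\theta\ra}\prod_{\alpha\in\Sigma_v}\frac{e^{\delta\la u_{v\alpha},\theta\ra}}{1-e^{\la u_{v\alpha},\theta\ra}} .
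\]
For large integers $m$, the polytope $\{\ell_\alpha(\cdot,m)\ge\delta\}$ has the same normal fan as $P$. Brion's formula \cite{Bri} then says that
\begin{equation}\label{brion}
\Xi(\theta,m)=\sum_{\ell_\alpha(k,m)\ge\delta}e^{\la k,\theta\ra}.
\end{equation}
The next lemma turns the asymptotic hypothesis into an exact identity, valid for complex $m$.

\begin{Lemma}\label{L23}
For every $m\in\C$, the function $\Xi(\cdot,m)$ is holomorphic on the tube where all $|\la u_{v\alpha},\im\theta\ra|<2\pi$. For $m\ne0$ and $\theta\in\R^q$,
\begin{equation}\label{trace}
\int_{\R^q}R_m(y+\theta)\,e^{m(\phi(y+\theta)-\phi(y))+\chi(y+\theta)-\chi(y)}\,dV(y)=W(\partial_\theta,m)\,\Xi(\theta,m).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Delta=\prod_{v,\alpha}\la u_{v\alpha},\theta\ra$. The function $\Delta\Xi$ is holomorphic on the tube, and its Taylor coefficients at $\theta=0$ are polynomials in $m$. By \eqref{brion}, each of its homogeneous parts is divisible by $\Delta$ when $m$ is a large integer. This is a linear condition on the coefficients, so it holds for all $m$. Thus $\Xi$ is holomorphic on the tube, and its Taylor coefficients are polynomials in $m$.

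Translation by $\theta$ extends to an automorphism of $M$. In the charts of Lemma \ref{L21} one sees that the integrand in \eqref{trace} extends to a real analytic function on $M\times\R^q$. So the left side is real analytic in $\theta$, and its Taylor coefficients at $0$ are Laurent polynomials in $m$.

Let $m$ be a large integer. If $R_m$ is replaced by $\epsilon^E_m$, the left side becomes $\sum_kW(k,m)e^{\la k,\theta\ra}$ by \eqref{berg}, and this equals the right side by \eqref{brion}. Since $\epsilon_m^E-R_m=O(m^{-\infty})$ in $C^\infty(M)$, every Taylor coefficient of the difference of the two sides of \eqref{trace} is $O(m^{-\infty})$ along the integers. Being a Laurent polynomial in $m$, it vanishes identically. Analyticity in $\theta$ finishes the proof.
\end{proof}

Let
\[
H(\xi)=\sum_\Sigma\ \prod_{\alpha\in\Sigma}\frac{t_\alpha}{1-t_\alpha},
\]
where $\Sigma$ runs over the sets of facets with non-empty intersection, including the empty set. This is the Hilbert series of the Stanley--Reisner ring of $P$. It does not depend on the metrics.

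\begin{Theorem}\label{refl}
As meromorphic functions on $\C^{q+1}$,
\begin{equation}\label{R}
I(\xi)\,\widetilde I(-\xi)=(2\pi\ii)^q\,W(\xi)\,H(\xi).
\end{equation}
\end{Theorem}

\begin{proof}
It suffices to prove \eqref{R} on the open set where $m\ne0$ and all $\re\ell_\alpha\in(\delta-1,\delta)$. This set is non-empty, as it contains $(2\delta-1)\gamma$ for every small interior point $\gamma$ of $C$. Both integrals converge absolutely there. Multiply \eqref{trace} by $e^{-\la k,\theta\ra}$ and integrate. Fubini's theorem and \eqref{vert} give
\[
I(\xi)\widetilde I(-\xi)=\int_{\R^q}F(\theta)\,d\theta,\qquad
F=W(k+\partial_\theta,m)\sum_v\prod_{\alpha\in\Sigma_v}
\frac{e^{(\delta-\ell_\alpha)\la u_{v\alpha},\theta\ra}}{1-e^{\la u_{v\alpha},\theta\ra}} .
\]

Choose $\eta\in\R^q$ with $0<|\la u_{v\alpha},\eta\ra|<1$ for all $v,\alpha$. We claim that $F$ decays exponentially on $\R^q+\ii\,[0,1]\eta$. Let $\theta$ be a point of this set. The line $\zeta\mapsto\theta+\zeta\eta$ meets each hyperplane $\la u_{v\alpha},\cdot\ra=0$ once. So some circle $|\zeta|=\varrho$ with $1\le\varrho\le2$ keeps a distance from these points which is bounded below independently of $\theta$. On this circle each term of $F$ is $O(e^{-c|\theta|})$, because $0<\re(\delta-\ell_\alpha)<1$. Since $F$ is holomorphic on the disc by Lemma \ref{L23}, the claim follows from the maximum principle.

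We may therefore move the contour to $\R^q+\ii\,\eta$, where the terms can be integrated separately. Derivatives in $\theta$ integrate to zero, so the differential operator contributes the factor $W(\xi)$. The remaining integrals split in the coordinates $\la u_{v\alpha},\theta\ra$. Euler's integral $\int_\R e^{bs}(1+e^s)^{-1}ds=\pi/\sin\pi b$ gives
\[
\int_{\R+\ii\,\eta_0}\frac{e^{(\delta-\ell_\alpha)s}}{1-e^s}\,ds=2\pi\ii\cdot
\begin{cases}
1+\dfrac{t_\alpha}{1-t_\alpha},&0<\eta_0<2\pi,\\[3mm]
\dfrac{t_\alpha}{1-t_\alpha},&-2\pi<\eta_0<0.
\end{cases}
\]
Multiply out. The product $\prod_{\alpha\in\Sigma}t_\alpha/(1-t_\alpha)$ occurs at $v$ exactly when $\Sigma\subset\Sigma_v$ and $\la u_{v\alpha},\eta\ra>0$ for all $\alpha\in\Sigma_v\setminus\Sigma$. This says that $v$ minimizes $\la\cdot,\eta\ra$ on the face defined by $\Sigma$. Each $\Sigma$ therefore occurs once.
\end{proof}

\section{Proof of Theorem \ref{T1}}

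The function $H$ is periodic, while $I$ and $\widetilde I$ do not vanish far out in the cone $C$. We first show that this restricts the polytope.

\begin{Lemma}\label{L31}
The polynomial $Q=\sum_v\prod_{\alpha\notin\Sigma_v}\ell_\alpha$ is a product of real linear forms.
\end{Lemma}

\begin{proof}
The function $\Theta=\Pi H$ is a Laurent polynomial on the algebraic torus $\C^{q+1}/\Z^{q+1}$. Its lowest order term at $\xi=0$ is $(-2\pi\ii)^{d-q}Q$, and $Q>0$ in the interior of $C$. We claim that every irreducible component $Z$ of $\{\Theta=0\}$ is a translate of a subtorus. Then $\Theta$ is a monomial times a product of factors $e^{2\pi\ii\,\mu}-c$, with $\mu$ an integral linear form, and the lemma follows by taking lowest order terms.

Suppose that $Z$ is not such a translate. Let $Z^\circ$ be its smooth locus, with the hypersurfaces $t_\alpha=1$ and $e^{2\pi\ii\,m}=1$ removed. It is non-empty and connected. Let $\widetilde Z\subset\C^{q+1}$ be a connected component of its preimage, and let $\Lambda\subset\Z^{q+1}$ be the stabilizer of $\widetilde Z$.

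If a non-zero integral linear form $\mu$ vanished on $\Lambda$, then $\mu$ would descend to $Z^\circ$. The rational function $e^{2\pi\ii\,\mu}$ would have a single-valued logarithm on $Z^\circ$. It would then have no zeros or poles on a smooth compactification, and so would be constant, contrary to our assumption on $Z$. Hence $\Lambda$ has finite index, and it contains an interior point $\gamma$ of $C$.

The functions $I(\xi)$ and $\widetilde I(-\xi)$ are holomorphic near $\widetilde Z$, and their product vanishes on $\widetilde Z$ by \eqref{R}. One of them therefore vanishes identically on $\widetilde Z$. Fix $\xi\in\widetilde Z$. Then either $I(\xi+j\gamma)=0$ for all $j\in\Z$, or $\widetilde I(-\xi+j\gamma)=0$ for all $j\in\Z$. Both contradict Lemma \ref{L22}.
\end{proof}

\begin{Lemma}\label{L32}
$P$ is combinatorially a product of simplices.
\end{Lemma}

\begin{proof}
A simple polytope whose two-dimensional faces are all triangles or quadrilaterals is combinatorially a product of simplices (Wiemeler \cite{Wie}; see also \cite{YM}). So suppose that a two-dimensional face $P'$ has $p\ge5$ edges. Let $V\subset\R^{q+1}$ be the span of $P'\times\{1\}$, and let $\ell_1,\dots,\ell_p$ define the edges, in cyclic order. On $V$, the polynomial $Q$ is a product of non-zero linear forms and of
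\[
Q'=\sum_{i\in\Z/p}\ \prod_{j\ne i,i+1}\ell_j .
\]
Thus $Q'$ is a product of real linear forms. It is positive on $P'\times\{1\}$.

On the plane $V_0=V\cap\{m=0\}$, the pairs $(\ell_i,\ell_{i+1})$ are lattice bases with the same orientation. For general $k,e\in V_0$ this gives
\[
\frac{\det(k,e)}{\ell_i(k)\ell_{i+1}(k)}=\frac{\ell_{i+1}(e)}{\ell_{i+1}(k)}-\frac{\ell_i(e)}{\ell_i(k)} .
\]
Summing over $i$, we see that $Q'$ vanishes on $V_0$. So $Q'=mA$ with $\deg A=p-3$. Also $\ell_{i-1}+\ell_{i+1}$ is a multiple of $\ell_i$ on $V_0$. On the projective line $\mathcal L_i=\{\ell_i=0\}\subset\mathbb P(V)$ it is therefore a positive multiple of $m$, and we obtain
\begin{equation}\label{adj}
A|_{\mathcal L_i}=c_i\prod_{j\ne i-1,i,i+1}\ell_j,\qquad c_i>0 .
\end{equation}
No three edge lines of a convex polygon are concurrent in the projective plane. So $A$ has $p-3\ge2$ distinct zeros on $\mathcal L_i$.

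Let $\mu$ be a linear factor of $A$. The line $\mu=0$ misses $P'$. By \eqref{adj}, it meets each $\mathcal L_i$ in a point of another $\mathcal L_j$. If we take it as the line at infinity, $P'$ becomes a convex polygon in which every edge is parallel to another one. Hence $p$ is even, and the edges $i$ and $i+p/2$ are parallel. The line $\mu=0$ thus contains the $p/2$ distinct points $\mathcal L_i\cap\mathcal L_{i+p/2}$, and these determine it. It follows that $A$ is a multiple of $\mu^{p-3}$, which has only one zero on $\mathcal L_i$. This is a contradiction.
\end{proof}

So $X$ is a generalized Bott manifold. We now collect the properties of the multinomial metric. Number the blocks so that $S_1$ belongs to the fibre of the last projectivization and $S_r$ to the first. Then $\sum_{\alpha\in S_i}\nu_\alpha$ is an integral combination of the $\nu_\alpha$ with $\alpha\in S_1\cup\dots\cup S_{i-1}$, that is,
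\begin{equation}\label{rel}
s_i=p_im+\sum_{\alpha\in S_1\cup\dots\cup S_{i-1}}c_{i\alpha}\ell_\alpha,\qquad p_i,\,c_{i\alpha}\in\Z .
\end{equation}
Using the relations for $j=i-1,\dots,1$ in turn, we can arrange that
\begin{equation}\label{norm}
\min_{\alpha\in S_j}c_{i\alpha}=0\qquad(j<i).
\end{equation}
The facets with $c_{i\alpha}>0$ then have a common vertex $v$, so $p_i=s_i(v,1)>0$. We put $c_{i\alpha}=0$ for the remaining $\alpha$.

Choose one facet in each block. The other $q$ facets meet in a vertex. After a change of lattice coordinates and a translation, we may assume that their forms $\ell_\alpha$ are $k_1,\dots,k_q$. For fixed $m$, the map $k\mapsto(\ell_\alpha(k,m))$ identifies $\Z^q$ with the integral solutions of \eqref{rel}, and $\R^q$ with the real ones. In variables $x_1,\dots,x_d$, define by descending induction
\[
\Psi_i=\sum_{\alpha\in S_i}x_\alpha\prod_{j>i}\Psi_j^{c_{j\alpha}} .
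\]
We regard functions of $x$ as functions of $y$ by setting $x_\alpha=1$ for the $r$ chosen facets and $x_\alpha=e^{y_j}$ when $\ell_\alpha=k_j$. Then $\prod_\alpha x_\alpha^{\ell_\alpha(k,m)}=e^{\la k,y\ra}$. Put
\[
N=\frac{\prod_i\Gamma(s_i+1)}{\prod_\alpha\Gamma(\ell_\alpha+1)},\qquad
B=\frac{\prod_\alpha\Gamma(\ell_\alpha)}{\prod_i\Gamma(s_i)} .
\]

\begin{Lemma}\label{L33}
We have $\psi=\prod_i\Psi_i^{p_i}$, and
\begin{gather}
\psi^m=\sum_{k\in mP\cap\Z^q}N(k,m)\,e^{\la k,y\ra}\qquad(m=1,2,\dots),\label{mult}\\
\int_{\R^q}e^{\la k,y\ra}\psi^{-m}\,dy=B(k,m)\qquad((k,m)\text{ in the interior of }C).\label{dir}
\end{gather}
\end{Lemma}

\begin{proof}
In $\prod_i\Psi_i^{p_im}$, expand the power of $\Psi_1$ by the multinomial theorem, then that of $\Psi_2$, and so on. Once the exponents $\ell_\alpha$ of the first $i-1$ blocks have been chosen, the exponent of $\Psi_i$ is the right side of \eqref{rel}. The result is the right side of \eqref{mult}. For $m=1$ this is $\psi$.

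For \eqref{dir}, integrate over the variables of $S_1$, then over those of $S_2$, and so on. At each step use Dirichlet's integral
\[
\int\prod_{\alpha\in S_i}x_\alpha^{\ell_\alpha}\Big(\sum_{\alpha\in S_i}A_\alpha x_\alpha\Big)^{-s_i}{\prod}'\,\frac{dx_\alpha}{x_\alpha}
=\frac{\prod_{\alpha\in S_i}\Gamma(\ell_\alpha)}{\Gamma(s_i)}\prod_{\alpha\in S_i}A_\alpha^{-\ell_\alpha},
\]
where $A_\alpha=\prod_{j>i}\Psi_j^{c_{j\alpha}}$ and the prime omits the variable which is set to $1$. By \eqref{rel}, the exponent of $\Psi_i$ is indeed $-s_i$ when its turn comes.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{T1}]
It remains to identify $\phi$. A set of facets has non-empty intersection exactly when it contains no block. Therefore
\[
(2\pi\ii)^qH=(2\pi\ii)^q\prod_i\frac{1-\prod_{\alpha\in S_i}t_\alpha}{\prod_{\alpha\in S_i}(1-t_\alpha)}
=(-\pi)^q\,\frac{\prod_i\sin\pi s_i}{\prod_\alpha\sin\pi\ell_\alpha}=\frac{B(-\xi)}{N(\xi)} .
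\]
With $G=IN$ and $\widetilde G=\widetilde I/B$, formula \eqref{R} becomes
\begin{equation}\label{GG}
G(\xi)\,\widetilde G(-\xi)=W(\xi).
\end{equation}

Consider the hyperplanes $\{\mu=j\}$, where $j\in\Z$ and $\mu$ is one of the forms $\ell_\alpha$, $s_i$, $\kappa_1,\dots,\kappa_{n-q}$. They include $\{m=0\}$, since $s_1=p_1m$. The poles of $G$ and $\widetilde G$ lie on these hyperplanes by Lemma \ref{L21}, and so do their zeros by \eqref{GG} and \eqref{weyl}.

Fix an interior point $\gamma$ of $C$. For $j\gg0$, the hyperplane $\{\mu=j\}$ contains a point $\tau\gamma$ with $\tau$ large. There $G$ and $\widetilde G$ are holomorphic and non-zero, by Lemma \ref{L22}. So this hyperplane belongs to neither divisor. By \eqref{GG}, the hyperplanes with $j\ll0$ do not belong to the divisor of $G$ either. Hence
\begin{equation}\label{G}
G=G_0\,e^g,
\end{equation}
where $G_0$ is a finite product of integral powers of the functions $\mu-j$, and $g$ is entire. By Lemma \ref{L21}, $e^g$ is a quotient of entire functions of order at most one. Hadamard's theorem, applied on general complex lines, shows that $g$ is affine.

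Now $NB$ is rational, so $I/B$ is a rational function times $e^g$. We compare the growth rates of $I(\tau\gamma)$ and $B(\tau\gamma)$, using Lemma \ref{L22} for the first and Laplace's method in \eqref{dir} for the second. This shows that $\phi^*-(\log\psi)^*$ is the real part of the linear part of $g$. Inverting the Legendre transform gives $\phi(y)=\log\psi(y+\theta)+c$.
\end{proof}

\begin{Remark}\label{Rg}
If $\phi=\log\psi$, the linear part of $g$ is purely imaginary. Since $G$ and $G_0$ are real on $\R^{q+1}$, the function $g$ is then constant.
\end{Remark}

\section{Proof of Theorem \ref{T2}}

We first remove the assumption of analyticity. For $a_j$, the non-vanishing of the leading coefficient in the following proof goes back to Lu and Tian \cite{LT}.

\begin{Lemma}\label{L41}
If a smooth K\"ahler metric satisfies $a_j\equiv0$ or $b_j\equiv0$ for some $j\ge1$, then it is real analytic.
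\end{Lemma}

\begin{proof}
Both coefficients are universal linear combinations of complete contractions of covariant derivatives of the curvature tensor, and they are homogeneous of degree $-j$ under rescaling of the metric. So each is an analytic differential expression of order $2j+2$ in a local potential. The derivatives of top order occur only in the part which is linear in the $(2j-2)$-th covariant derivative of the curvature. In a unitary frame, the principal symbol of the linearization is therefore the same for all metrics.

We compute it on a flat polarized abelian variety, with local potential $|z|^2$ and $\Delta=\sum\partial_i\bar\partial_i$. Take $\delta=0$ for $a_j$ and $\delta=1$ for $b_j$. Add $\varepsilon f$ to the potential. To first order, this multiplies the weight of the $L^2$ norm by $1-\varepsilon(mf-(1-\delta)\Delta f)$, and the pointwise norm by $1-\varepsilon(mf+\delta\Delta f)$. The squared norm of the unperturbed Bergman kernel is $m^{2n}e^{-m|z-z'|^2}+O(m^{-\infty})$. Hence the first variation of the logarithm of the Bergman function has the expansion
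\[
e^{\Delta/m}\big(mf-(1-\delta)\Delta f\big)-mf-\delta\Delta f
=\sum_{j\ge1}\Big(\frac1{(j+1)!}-\frac{1-\delta}{j!}\Big)\frac{\Delta^{j+1}f}{m^j}.
\]
The expansion \eqref{exp} is uniform in smooth families and may be differentiated in the parameter \cite[\S4.1]{MM}. So the linearizations of $a_j$ and $b_j$ are non-zero multiples of $\Delta^{j+1}$, and both equations are elliptic. Smooth solutions of analytic elliptic equations are analytic \cite{Mor}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{T2}]
The implication $(\mathrm i)\Rightarrow(\mathrm{ii})$ is the result of \cite{EXX1} quoted in the introduction. The implication $(\mathrm{ii})\Rightarrow(\mathrm{iii})$ follows from Lemma \ref{L41} and Theorem \ref{T1}.

Assume $(\mathrm{iii})$. We may take $\phi=\log\psi$. For the induced metric on $K_M$ we have $e^{-\chi}dV=dy$, up to a constant which does not affect $\beta_m$. So $I=B$ by \eqref{dir}, and \eqref{berg} becomes
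\begin{equation}\label{beta}
\beta_m=e^{-\chi}\psi^{-m}\,W(\partial_y,m)\sum_{\ell_\alpha(k,m)\ge1}\frac{e^{\la k,y\ra}}{B(k,m)} .
\end{equation}
On functions of $x_1,\dots,x_d$, define
\[
\mathcal S_i=p_im+\sum_\alpha c_{i\alpha}x_\alpha\partial_{x_\alpha},\qquad
\mathcal Q_i=\prod_{j=1}^{|S_i|-1}(\mathcal S_i-j).
\]
We claim that for every $m\ge1$,
\begin{equation}\label{sum}
\sum_{\ell_\alpha(k,m)\ge1}\frac{\prod_\alpha x_\alpha^{\ell_\alpha}}{B(k,m)}
=\mathcal Q_r\cdots\mathcal Q_1\Big(\prod_\alpha x_\alpha\ \prod_i\Psi_i^{\,p_im-|S_i|+\sum_\alpha c_{i\alpha}}\Big).
\end{equation}

Treat the blocks in order, as in Lemma \ref{L33}. After $i-1$ steps, each term is a monomial in the variables of the first $i-1$ blocks, with exponents $\ell_\alpha\ge1$, times a function of the remaining variables. In this function $\Psi_i$ has the exponent $s_i-|S_i|$, where $s_i\ge1$ is given by \eqref{rel}. The operator $\mathcal S_i$ multiplies the term by $s_i$. If $s_i<|S_i|$, then $\mathcal Q_i$ kills it. Otherwise $\mathcal Q_i$ multiplies it by $(s_i-1)!/(s_i-|S_i|)!$. Expanding $\Psi_i^{s_i-|S_i|}$, with exponents $\ell_\alpha-1$ for $\alpha\in S_i$, then produces the coefficient $(s_i-1)!/\prod_{\alpha\in S_i}(\ell_\alpha-1)!$. This proves \eqref{sum}.

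By \eqref{beta} and \eqref{sum}, $\beta_m$ is a polynomial in $m$ on $M^\circ$, and its coefficients are rational functions of $e^{y_1},\dots,e^{y_q}$. By Lagrange interpolation in $m$, they are smooth on $M$. Comparison with \eqref{exp} gives $(\mathrm{iv})$.

Finally, assume $(\mathrm{iv})$. Let $\zeta$ be a local fibre coordinate on $L^*$. Expanding holomorphic $(n+1)$-forms on $D$ in powers of $\zeta$, we find that the Bergman kernel form of $D$ is, on the diagonal, a constant multiple of
\[
\sum_{m\ge1}m\,\beta_m|v|^{2m}\ \frac{d\zeta\wedge d\bar\zeta}{|\zeta|^2}\wedge\omega^n .
\]
The sum is a polynomial in $|v|^2$ with smooth coefficients, divided by $(1-|v|^2)^{n+2}$. This proves $(\mathrm i)$. The invariant metrics on line bundles over $Y$ are rational in algebraic coordinates and their conjugates. So the same holds for $e^{y_j}$, $|v|^2$ and $\omega^n$, and hence for the kernel.
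\end{proof}

\section{Proof of Theorem \ref{T3}}

\begin{proof}[\textbf{Proof of Theorem} \ref{T3}]
Under $(\mathrm{iv})$ the metric is homogeneous. So $\epsilon_m$ is the Hilbert polynomial divided by the volume, for every $m\ge0$. This gives $(\mathrm{ii})$ and $(\mathrm{iii})$. It also gives $(\mathrm i)$, since the Szeg\H{o} kernel is a constant multiple of $\sum_m\epsilon_m|v|^{2m}$ on the diagonal.

Conversely, $(\mathrm{iii})$ implies $(\mathrm{ii})$. By Riemann--Roch, $\int_Ma_j\,\omega^n=0$ for $j>n$, so $(\mathrm{ii})$ implies that the expansion terminates. By \cite{LT}, so does $(\mathrm i)$. It remains to show that termination implies $(\mathrm{iv})$. By Lemma \ref{L41} and Theorem \ref{T1}, we may assume that $X$ is a generalized Bott manifold and $\phi=\log\psi$. We use the notation of Section 3, with $\delta=0$ and $\chi=0$.

\emph{Step 1. The function $f=W/G$ is a polynomial in $m$ alone.} By \eqref{weyl}, \eqref{G} and Remark \ref{Rg}, $f$ is a constant times a product of integral powers of the functions $\mu-j$. If $j\ge0$, the hyperplane $\{\mu=j\}$ meets $C$, where $G=IN$ is holomorphic and positive. If $j<0$, it meets the interior of $-C$. There $f(\xi)=\widetilde I(-\xi)/B(-\xi)$ by \eqref{GG}, and this is holomorphic by Lemma \ref{L21}. So $f$ has no poles, and it is a product of linear factors.

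We have $W/I=fN$. By \eqref{berg} and \eqref{mult},
\[
\epsilon_m=\psi^{-m}f(\partial_y,m)\,\psi^m=m^{\deg f}f_0(\nabla\phi,1)+O(m^{\deg f-1}),
\]
where $f_0$ is the top homogeneous part of $f$. Since $\epsilon_m\sim m^n$, we get $f_0=m^n$. Every linear factor of $f$ therefore depends only on $m$, and
\begin{equation}\label{I}
I(\xi)=\frac{W(\xi)\prod_\alpha\Gamma(\ell_\alpha+1)}{f(m)\prod_{i\le r}\Gamma(s_i+1)} .
\end{equation}

\emph{Step 2. All the bundles are untwisted.} Denote by $s_{r+1},\dots,s_{r'}$ those forms $\kappa_j$ which come from simple roots. They are integral and positive on $C\setminus\{0\}$. So they too can be written as $s_i=p_im+\sum_\alpha c_{i\alpha}\ell_\alpha$, with \eqref{norm} valid for every block and with $p_i>0$. The polynomial $W$ is divisible by $s_i+1$ for $i>r$.

At a real point where all $\ell_\alpha>-1$, the integral $I$ converges and is positive. By \eqref{I},
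\begin{equation}\label{no}
s_i(\xi)\ne-1\quad(1\le i\le r')\qquad\text{if $\xi$ is real, all $\ell_\alpha(\xi)>-1$, and $f(m)\ne0$.}
\end{equation}

Suppose that some $c_{i\alpha}$ is positive, and take the smallest such $i$. Then $s_j=p_jm$ for $j<i$. By \eqref{norm}, there are a block $S_{j_0}$ with $j_0<i$, and facets $\alpha',\alpha''\in S_{j_0}$, such that $c_{i\alpha'}\ge1$ and $c_{i\alpha''}=0$. Fix a small $\varepsilon>0$ with $f(-\varepsilon)\ne0$. For $0\le\tau\le1$, define a real point $\xi(\tau)$ by
\[
m=-\varepsilon,\qquad \ell_{\alpha'}=-\tau,\qquad \ell_{\alpha''}=\tau-p_{j_0}\varepsilon,\qquad
\ell_\alpha=0\ \text{ for the other }\alpha\in S_{j_0}.
\]
On the remaining blocks, taken in increasing order, put $\ell_\alpha=s_j/|S_j|$ for $\alpha\in S_j$, where $s_j$ is given by the right side of \eqref{rel}. These values solve \eqref{rel}, so they do define a point.

At $\tau=0$, all the $s_j$ are $O(\varepsilon)$. On the other hand, $s_i(\xi(\tau))\le-p_i\varepsilon-\tau$. So there is a first $\tau_0<1$ at which $\min_{j\le r'}s_j=-1$. At $\xi(\tau_0)$ we have $\ell_{\alpha'}=-\tau_0>-1$. Every other $\ell_\alpha$ is at least $-1/2$, because each block has at least two elements. This contradicts \eqref{no}.

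Thus all $c_{i\alpha}$ vanish. For $i\le r$, this says that $X$ is a product of projective spaces and that $\psi=\prod_i(\sum_{\alpha\in S_i}x_\alpha)^{p_i}$. For $i>r$, it says that $L(k,m)$ does not depend on $k$, so $L_1,\dots,L_q$ are trivial. This is $(\mathrm{iv})$.
\end{proof}

\section{Proof of Corollary \ref{C}}

\begin{proof}[\textbf{Proof of Corollary} \ref{C}]
$(\mathrm I)$ The scalar curvature is $2a_1$, so it is constant. By Calabi \cite{Cal}, the metric is invariant under a maximal compact subgroup of $\mathrm{Aut}^0(M)$. Such subgroups are conjugate. After an automorphism, the metric is therefore invariant under $U\times T$, and Theorem \ref{T3} applies.

$(\mathrm{II})$ The generalized Bott surfaces are $\mathbb{CP}^2$ and the $\mathbb F_c$. For $\mathbb F_c$, put $x_j=|z_j|^2$. The relations \eqref{rel} read $s_1=p_1m$ and $s_2=p_2m+ck_1$. Hence $\Psi_2=1+x_2$ and $\Psi_1=1+x_1\Psi_2^c$, which gives the potential. By \eqref{beta} and \eqref{sum},
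\begin{align*}
e^\chi\beta_m&=\psi^{-m}(p_1m-1)(p_2m-1+cx_1\partial_{x_1})\big(x_1x_2\Psi_1^{p_1m-2}\Psi_2^{p_2m-2+c}\big)\\
&=(p_1m-1)\big(p_2m-1+c+c(p_1m-2)\tau\big)\,x_1x_2\Psi_1^{-2}\Psi_2^{c-2}.
\end{align*}
Since $b_0=1$, the coefficient of $m^2$ is $e^\chi$. Dividing by it gives the formula for $\beta_m$.
\end{proof}

\end{document}
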